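\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BR}{\mathbb R}
\newcommand{\BN}{\mathbb N}
\newcommand{\BS}{\mathbb S}
\newcommand{\BT}{\mathbb T}
\newcommand{\BF}{\mathbb F}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Compressible viscous flows in the half-space]{The full range of exponents in the $L_1$ theory of compressible viscous flows in the half-space}
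\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic compressible Navier--Stokes equations in $\BR^N_+$, $N\geq2$, with the non-slip condition, in the $L_1$ in time and $B^{s+1}_{q,1}\times B^s_{q,1}$ in space framework. With density and momentum as initial data, we prove local well-posedness for all $1\leq q<\infty$ and all $s\geq-1+N/q$, under compatibility conditions which are necessary and sufficient. With density and velocity as data, well-posedness holds exactly when, in addition, $s\geq-1/2$ and $(q,s)\neq(2N,-1/2)$. On the critical line this is the range $1\leq q<2N$. We also prove that the solution is global if the data are small in a critical norm and in $L_2$. For $q\leq2$, smallness in $B^{s+1}_{q,1}\times B^s_{q,1}$ alone is enough.
\end{abstract}
\maketitle

\section{Introduction}

Let $N\geq2$ and $\Omega=\BR^N_+=\{x\in\BR^N\mid x_N>0\}$. Throughout the paper,
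\begin{equation}\label{range}
1\leq q<\infty,\qquad s\geq-1+N/q.
\end{equation}
We consider the equations
\begin{equation}\label{ns}\left\{\begin{aligned}
\pd_t\rho+\dv(\rho v)&=0&&\text{in }\Omega\times(0,T),\\
\pd_t(\rho v)+\dv(\rho v\otimes v)-\CL v+\nabla P(\rho)&=0&&\text{in }\Omega\times(0,T),\\
v|_{\pd\Omega}=0,\qquad(\rho,\rho v)|_{t=0}&=(\rho_0,m_0).
\end{aligned}\right.\end{equation}
Here $\CL=\alpha\Delta+\beta\nabla\dv$ with $\alpha>0$ and $\alpha+\beta>0$, and $P$ is smooth on $(0,\infty)$. We fix a reference density $\rho_*>0$ and write $B^r=B^r_{q,1}(\Omega)$.

The data are \emph{of class $(q,s)$} if $a_0:=\rho_0-\rho_*\in B^{s+1}$, $\inf\rho_0>0$ and $m_0\in B^s$. A distributional solution is \emph{of class $(q,s)$ on $[0,T]$} if $\inf\rho>0$ and
\begin{equation}\label{class}\begin{gathered}
\rho-\rho_*\in C([0,T],B^{s+1})\cap W^1_1((0,T),B^s),\qquad \rho v\in W^1_1((0,T),B^s),\\
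v\in L_1((0,T),B^{s+2})\cap L_2((0,T),B^{s+1}).
\end{gathered}\end{equation}

For $r>1/q$, let $B^r_D$ be the space of elements of $B^r$ with zero trace. For $0<r\leq1/q$, let $B^r_D$ be the space of functions whose odd extension belongs to $B^r_{q,1}(\BR^N)$, with the norm of that extension. Then $B^r_D=B^r$ for $0<r<1/q$. For $0\leq2k<s$, the equations prescribe the initial value $u_k\in B^{s-2k}$ of $(\pd_t+v\cdot\nabla)^kv$. For instance, $u_0=m_0/\rho_0$ and $u_1=\rho_0^{-1}(\CL u_0-\nabla P(\rho_0))$; the general definition is \eqref{uk} below. We call the data \emph{compatible} if
\begin{equation}\label{comp}
u_k\in B^{s-2k}_D\quad\text{for all integers $k$ with }0\leq2k<s.
\end{equation}
This is no restriction if $s<1/q$. The distance between compatible data is
\[
\|\rho_0-\rho_0'\|_{B^{s+1}}+\|m_0-m_0'\|_{B^s}+\sum_{0\leq2k<s}\|u_k-u_k'\|_{B^{s-2k}_D}.
\]
Unless $s-1/q\in2\BN_0$, the sum is locally controlled by the first two terms.

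Our main result is the following.

\begin{thm}\label{thm:1}
Assume \eqref{range}, and let $(\rho_0,m_0)$ be of class $(q,s)$. Problem \eqref{ns} has a solution of class $(q,s)$ on some interval $[0,T]$ if and only if the data are compatible. The solution is unique. The time $T$ can be chosen uniformly for compatible data near $(\rho_0,m_0)$, and the solution depends continuously on such data in the norms of \eqref{class}.
\end{thm}

The next theorem describes what happens when the initial velocity is prescribed.

\begin{thm}\label{thm:2}
Assume \eqref{range}.

\textup{(1)} Let $s\geq-1/2$ and $(q,s)\neq(2N,-1/2)$. Then $(\rho_0,v_0)\mapsto(\rho_0,\rho_0v_0)$ is a locally bi-Lipschitz bijection of the set of data of class $(q,s)$. The solution of Theorem \ref{thm:1} with $m_0=\rho_0v_0$ satisfies $v\in W^1_1((0,T),B^s)$ and $v|_{t=0}=v_0$, and it depends continuously on the data in this norm as well.

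\textup{(2)} In all other cases there are $T>0$ and $a_n,v_n\in C_0^\infty(\Omega)$ with $\|a_n\|_{B^{s+1}}+\|v_n\|_{B^s}\to0$ and with the following property. The solutions $(\rho^{(n)},v^{(n)})$ with $\rho_0=\rho_*+a_n$ and $m_0=\rho_0v_n$ exist on $[0,T]$, and
\[
\liminf_{n\to\infty}\|v^{(n)}\|_{L_1((0,T'),B^{s+2})}>0\quad\text{for every }T'\in(0,T].
\]
\end{thm}

Small solutions are global. For $N<p<\infty$, set $\CH_p=B^{N/p}_{p,1}(\Omega)\times B^{-1+N/p}_{p,1}(\Omega)^N$.

\begin{thm}\label{thm:3}
Assume \eqref{range} and $P'(\rho_*)>0$. Let $N<p<\infty$ and $p\geq q$. There are $\ep_0>0$ and $C$ with the following property. If compatible data of class $(q,s)$ satisfy $\|(a_0,m_0)\|_{\CH_p\cap L_2}\leq\ep_0$, then \eqref{ns} has a unique global solution, of class $(q,s)$ on every interval $[0,T]$, and
\[
\sup_{t\geq0}\|(\rho-\rho_*,\rho v)(t)\|_{\CH_p\cap L_2}\leq C\|(a_0,m_0)\|_{\CH_p\cap L_2}.
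\]
\end{thm}

\begin{remark}
(1) If $s<-1+N/q$, every ball of $B^{s+1}$ contains functions which are unbounded from below. Thus \eqref{range} contains every pair with $1\leq q<\infty$ for which positive densities can form an open set. We do not treat $q=\infty$.

(2) If $N\leq3$ and $s=-1+N/q$, then \eqref{comp} involves $u_0$ only. In particular, the Fujita--Kato type space $B^{3/2}_{2,1}\times B^{1/2}_{2,1}$ in $\BR^3_+$ is covered.

(3) If $q\leq2$, then $B^{s+1}\times B^s\subset\CH_p\cap L_2$. So Theorem \ref{thm:3} applies to all compatible data which are small in $B^{N/2}_{2,1}\times B^{N/2-1}_{2,1}$.

(4) The $L_2$ condition on the low frequencies is scaling invariant for $N=2$. For $N\geq3$ it is stronger than the $\dot B^{N/2-1}_{2,1}$ condition used in the whole space \cite{D00}. We do not know whether the latter suffices in $\Omega$.
\end{remark}

The closest earlier result is due to Kuo and Shibata \cite{KS}. It states local existence and uniqueness in the velocity formulation for $N-1<q<\infty$ and $-1+N/q\leq s<1/q$. Its proof uses a product law which needs $s>-N/q$, that is, $q<2N$ on the critical line. The range $N-1<q<2N$ also appears in Danchin and Tolksdorf \cite{DT} for bounded domains, where small solutions are shown to be global, and in the linear theory of \cite{KS2} for exterior domains. Chikami, Ogawa and Shimizu \cite{COS} proved critical local well-posedness in domains close to a half-space.

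Theorem \ref{thm:1} removes the restrictions $q>N-1$, $s<1/q$ and $q<2N$. Theorem \ref{thm:2} identifies the exact obstruction in the velocity formulation. As far as we know, well-posedness for critical $q\geq2N$ in terms of the momentum has not been observed even in $\BR^N$. We also know of no earlier global result of critical regularity in the half-space with the non-slip condition; compare the discussions in \cite{DT} and \cite{XZ}.

\subsection{Problem Reformulation}
As in \cite{St,D14}, we pass to Lagrange coordinates. We use the conventions $(\nabla u)_{ij}=\pd_ju_i$ and $(\dv F)_i=\sum_j\pd_jF_{ij}$. Then $\CL u=\dv\BS(\nabla u)$, where $\BS(F)=\alpha F+\beta(\operatorname{tr}F)I$. For $u$ vanishing on $\pd\Omega$, set
\begin{gather*}
X_u=x+\int_0^tu\,d\tau,\qquad G_u=\int_0^t\nabla u\,d\tau,\\
J_u=\det(I+G_u),\qquad A_u=(I+G_u)^{-1}.
\end{gather*}
Suppose that, in the operator norm,
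\begin{equation}\label{small}
|G_u|\leq1/2.
\end{equation}
Extended by the identity to $x_N<0$, the map $X_u(\cdot,t)$ differs from the identity by a contraction of $\BR^N$. Hence it is a bi-Lipschitz map of $\Omega$ onto itself.

With $u=v\circ X_u$, the continuity equation reads $\rho\circ X_u=\rho_0/J_u$. By the Piola identity, the rest of \eqref{ns} becomes
\begin{equation}\label{lag}
\pd_t(\rho_0u)=\dv\BT(u),\qquad u|_{\pd\Omega}=0,\qquad\rho_0u|_{t=0}=m_0,
\end{equation}
where
\begin{equation}\label{stress}\begin{aligned}
\BT(u)&=J_u\{\BS(\nabla u\,A_u)-(P(\rho_0/J_u)-P(\rho_*))I\}A_u^\top\\
&=\BS(\nabla u)+\CM(G_u)\nabla u+\CP(a_0,G_u).
\end{aligned}\end{equation}
The functions $\CM$ and $\CP$ are smooth, with $\CM(0)=0$ and $\CP(0,0)=0$. We make them compactly supported, without changing them when $|G|\leq1/2$ and $\rho_*+a$ is near the range of $\rho_0$. If $u\in L_1((0,T),B^{s+2})$, then $\dv\BT(u)\in L_1((0,T),B^s)$, so the initial condition in \eqref{lag} is meaningful.

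\begin{thm}\label{thm:lag}
Assume \eqref{range}, and let the data be of class $(q,s)$.

\textup{(1)} If the data are compatible, then for some $T>0$ problem \eqref{lag} has a solution $u\in L_1((0,T),B^{s+2})\cap L_2((0,T),B^{s+1})$ satisfying \eqref{small}. The same $T$ serves for nearby compatible data, and $u$ depends on them Lipschitz continuously.

\textup{(2)} Two solutions in $L_1((0,T),B^{s+2})$ coincide near $t=0$.

\textup{(3)} If there is a solution in $L_1((0,T),B^{s+2})$, then the data are compatible.
\end{thm}

\subsection{$L_1$ theory for the Lam\'e equations}
Fix $\chi\in C_0^\infty((-2,2))$, even, with $\chi=1$ on $[-1,1]$. On $\BR^N\times\BR$ set
\[
S_j=\chi(2^{-j}|D_x|)\chi(4^{-j}D_t),\qquad\Delta_0=S_0,\qquad\Delta_j=S_j-S_{j-1}\quad(j\geq1).
\]
Let $\|\cdot\|_{p,q}$ be the norm of $L_p(\BR,L_q)$. For $r\in\BR$, the parabolic Besov spaces $\CB^r=\CB^r_q$ and $\CA^r$ have the norms
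\[
\|f\|_{\CB^r}=\sum_{j\geq0}2^{jr}\|\Delta_jf\|_{1,q},\qquad\|f\|_{\CA^r}=\sum_{j\geq0}2^{jr}\|\Delta_jf\|_{\infty,q}.
\]
On subsets of $\BR^N\times\BR$ they are defined by restriction, and the default domain is $\Omega\times\BR$. Let $\CB^r_T$ be the space of elements of $\CB^r(\Omega\times(-\infty,T))$ which vanish for $t<0$. For $r>1$, a subscript $D$ indicates zero trace on $x_N=0$.

\begin{thm}\label{thm:lin}
Assume \eqref{range}. Let $\rho_0-\rho_*\in B^{s+1}$ and $\inf\rho_0>0$. Let $r>-1$ and $|r-s|\leq1$. There are $T_0\in(0,1]$ and $C$ such that, for $0<T\leq T_0$,
\[
\rho_0\pd_t-\CL:\CB^{r+2}_{T,D}\to\CB^r_T
\]
is an isomorphism whose inverse has norm at most $C$. The same constants serve in a $B^{s+1}$ neighbourhood of $\rho_0$.
\end{thm}

There are two reasons for using $\CB^r$ in place of $L_1(B^r)$. For $r>0$ the space $\CB^r$ carries time regularity, and this removes the barrier $r<1/q$. For $r<0$ it contains $\pd_t(\rho_0u)$ whenever $u\in\CB^{r+2}$ and $\rho_0$ is bounded, and this removes the barrier $q<2N$.

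\subsection{Short History}
In $\BR^N$, the critical theory began with Danchin \cite{D00}. Local well-posedness holds for $1\leq q<2N$ by \cite{D14}, with continuity of the Eulerian solution map proved in \cite{GYZ}. It fails for $q\geq2N$ by Chen, Miao and Zhang \cite{CMZ} and Iwabuchi and Ogawa \cite{IO}. Theorem \ref{thm:2}(2) is a half-space counterpart of those two results, with a different proof. The momentum has been used at low frequencies in the global theories \cite{GSY,CG}, where $q<2N$.

In the half-space, small smooth solutions are global by Matsumura and Nishida \cite{MN}; see Kagei and Kobayashi \cite{KK} for their decay. Perepelitsa \cite{Pe} constructed global weak solutions near an equilibrium.

Anisotropic spaces and compatibility conditions are classical tools for parabolic problems; see \cite{Am}. Space-time Littlewood--Paley decompositions were applied to $L_1$ maximal regularity by Ogawa and Shimizu \cite{OS}. Endpoint Besov estimates for the Stokes system are in \cite{BG}. In Sect.~5 we adapt the effective flux and effective velocity of Hoff \cite{Ho} and Haspot \cite{Ha}. We combine them with a half-space version of the known structure of the Cosserat spectrum \cite{Mi}.

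\subsection{Notation}
We put $\sigma=s+1$, so that $\sigma\geq N/q$. Then $B^\sigma$ is an algebra of bounded, uniformly continuous functions. We do not distinguish between spaces of scalar, vector and matrix valued functions. The Heaviside function of $t$ is $H$, and $\delta_0=H'$. The space of smooth functions with all derivatives bounded is $C_b^\infty$. For the standard theory of Besov spaces we refer to \cite{BCD,RS}.

\section{Parabolic Besov spaces}

The following facts come from Bernstein's inequality, as in the isotropic case.

\smallskip
(B1) Let $r>0$. If $\|\pd_t^k\pd_x^\gamma f_j\|_{1,q}\leq c_j2^{j(2k+|\gamma|-r)}$ for $2k+|\gamma|\leq r+2$, then $\|\sum_jf_j\|_{\CB^r}\leq C\sum_jc_j$. The analogue holds for $\CA^r$ and $B^r$. If the spectrum of $f_j$ lies in $|\xi|+|\tau|^{1/2}\leq C2^j$, only the bound for $k=|\gamma|=0$ is needed. If it lies in $|\xi|+|\tau|^{1/2}\simeq2^j$, every real $r$ is allowed.

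(B2) For $r>0$, $\CB^r=L_1(\BR,B^r)\cap B^{r/2}_{1,1}(\BR,L_q)$. For $r<0$, the space $L_1(\BR,B^r)$ is embedded in $\CB^r$, and $\|\delta_0\otimes m\|_{\CB^r}\leq C\|m\|_{B^r}$. Both assertions follow by comparing $\Delta_j$ with the dyadic blocks in $x$ and in $t$ and summing geometric series.

(B3) The operators $\nabla$ and $\pd_t$ lower the index by $1$ and $2$, and $C_b^\infty$ functions are multipliers. We have $\CB^r_q\subset\CB_p^{r-N/q+N/p}$ for $p\geq q$, and $\CB^1\subset L_2(\BR,L_q)$. For $r>0$, $\CB^{r+1}\subset L_2(\BR,B^r)$ and $\CB^{r+2}\subset BC(\BR,B^r)$. Also $\CA^\sigma\subset L_\infty$ and $\CB^\sigma\subset L_1(\BR,L_\infty)$.

(B4) By (B1), reflections of high order, in $x_N$ or in $t$, are extension operators for these spaces of positive index and for the Lebesgue spaces simultaneously. In particular, for positive indices, $(\CB^{r-\epsilon},\CB^{r+\epsilon})_{1/2,1}=\CB^r$ on $\Omega\times I$ for any interval $I$.

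\smallskip
Let $E_T$ be extension by reflection across $t=T$. For $r\geq1$ and $z\in\CB^r_T$, uniformly in $T$,
\begin{equation}\label{ET}
\|E_Tz\|_{\CB^r}\leq C\|z\|_{\CB^r_T},\qquad\|E_Tz\|_{1,q}\leq CT^{1/2}\|z\|_{\CB^r_T}.
\end{equation}
If $f\in\CB^r$ vanishes for $t<0$, then $f-f(\cdot-T)$ agrees with $f$ for $t<T$. Hence, for every real $r$,
\begin{equation}\label{shrink}
\|f\|_{\CB^r_T}\to0\quad(T\to0).
\end{equation}
Finally, $\int_0^tf\,d\tau=1_{[0,T]}*_tf$ for $t<T$, so that
\begin{equation}\label{int}
\Bigl\|\int_0^tf\,d\tau\Bigr\|_{\CB^r_T}\leq T\|f\|_{\CB^r_T}.
\end{equation}

\begin{lem}\label{lem:zero}
Let $2n<r<2n+2$ with $n\in\BN_0$. If $f\in\CB^r$ and $\pd_t^kf(0)=0$ for $0\leq k<n$, then $\|Hf\|_{\CB^r}\leq C\|f\|_{\CB^r}$.
\end{lem}
\begin{proof}
By (B2) and the characterization of $B^{r/2}_{1,1}$ by differences, it suffices to bound $\int_0^\infty t^{-r/2}\|f(t)\|_{L_q}dt$. Let $f_j$ be the dyadic blocks of an extension of $f$, and let $\pi_j$ be the Taylor polynomial of $f_j$ of degree $n-1$ at $t=0$. Then $f=\sum_j(f_j-\pi_j)$ on $\Omega$. The norm $\|f_j(t)-\pi_j(t)\|_{L_q}$ is bounded by
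\begin{align*}
&Ct^n4^{j(n+1)}\|f_j\|_{1,q}&&\text{for }t\leq4^{-j},\\
&\|f_j(t)\|_{L_q}+Ct^{n-1}4^{jn}\|f_j\|_{1,q}&&\text{for }t\geq4^{-j}.
\end{align*}
Since $n<r/2<n+1$, the $j$-th term contributes at most $C2^{jr}\|f_j\|_{1,q}$.
\end{proof}

\begin{lem}\label{lem:lift}
For $r>0$ and $k\in\BN_0$ there is a bounded linear operator $\CE_k:B^r_D\to\CB_D^{r+2k+2}$ such that $\pd_t^l\CE_kg(0)=\delta_{kl}g$ for $2l<r+2k$. There is also an operator $\CE_k':B^r\to\CB^{r+2k+2}$ with these traces, and it is the same for all $r$ in a bounded set.
\end{lem}
\begin{proof}
We first write $g=\sum_jg_j$, linearly in $g$, with
\[
g_j|_{\pd\Omega}=0,\qquad\|\pd_x^\gamma g_j\|_{L_q}\leq C_\gamma c_j2^{j(|\gamma|-r)},\qquad\sum_jc_j\leq C\|g\|_{B^r_D}.
\]
For $r\leq1/q$, take the dyadic blocks of the odd extension. For $r>1/q$, let $\tilde g$ be the extension by reflection and put
\[
h_j=S_j\tilde g|_{x_N=0}=-\sum_{i>j}\Delta_i\tilde g|_{x_N=0}.
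\]
Then $\|h_j\|_{L_q}\leq C\sum_{i>j}2^{i/q}\|\Delta_i\tilde g\|_{L_q}$. With $e_j=h_j(x')\chi(2^jx_N)$ and $e_{-1}=0$, the functions $g_j=\Delta_j\tilde g-e_j+e_{j-1}$ have the required properties.

Set $\CE_kg=\sum_j(t^k/k!)\chi(4^jt)g_j$ and apply (B1). For $\CE_k'$ use $g_j=\Delta_j\tilde g$.
\end{proof}

\begin{lem}\label{lem:prod}
\textup{(1)} For $r>0$ and $\delta>0$,
\begin{align}
\|bg\|_{\CB^r}&\leq C\|b\|_{L_\infty}\|g\|_{\CB^r}+C\|b\|_{\CA^r}\|g\|_{1,\infty},\label{p1}\\
\|bg\|_{\CB^\sigma}&\leq(C\|b\|_{L_\infty}+\delta)\|g\|_{\CB^\sigma}+C_{b,\delta}\|g\|_{1,q}\quad(b\in\CA^\sigma).\label{p2}
\end{align}
The space $\CA^\sigma$ is an algebra, and $B^\sigma\cdot B^r\subset B^r$ for $0<r\leq\sigma$.

\textup{(2)} Let $a\in B^\sigma$ be independent of $t$. Let $-1<r\leq\sigma$, $\delta>0$ and $p>N$. Then
\begin{align}
\|a\pd_tu\|_{\CB^r}&\leq C\|a\|_{B^\sigma}\|u\|_{\CB^{r+2}},\label{p3}\\
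\|a\pd_tu\|_{\CB^r}&\leq(C\|a\|_{L_\infty}+\delta)\|u\|_{\CB^{r+2}}+C_{a,\delta}\|u\|_{1,q},\label{p4}\\
\|a\pd_tu\|_{\CB^s}&\leq C\|a\|_{L_\infty}\|u\|_{\CB^{s+2}}+C\|a\|_{B^\sigma}\|u\|_{\CB_p^{1+N/p}}.\label{p5}
\end{align}

\textup{(3)} Let $r>0$ and $\Phi\in C_0^\infty$ with $\Phi(0)=0$. In each of $\CA^r$, $\CB^r$ and $B^r$ we have $\|\Phi(b)\|\leq C(\|b\|_{L_\infty})\|b\|$. Moreover, $g\mapsto\int_0^tg\,d\tau$ is bounded from $\CB^r$ to $\CA^r$.
\end{lem}
\begin{proof}
By (B4) we may work on $\BR^N\times\BR$.

(1) Write $bg=\sum_jS_jb\,\Delta_jg+\sum_{i\geq1}\Delta_ib\,S_{i-1}g$. By (B1),
\[
\|bg\|_{\CB^r}\leq C\|b\|_{L_\infty}\|g\|_{\CB^r}+C\sum_i2^{ir}\|\Delta_ib\|_{\infty,q}\|S_{i-1}g\|_{1,\infty}.
\]
This gives \eqref{p1}. For \eqref{p2}, a sufficiently remote tail of the series is at most $\delta\|g\|_{\CB^\sigma}$, and each remaining term is bounded by a multiple of $\|g\|_{1,q}$. The same splitting proves the last two assertions, because $\|S_ig\|_{L_\infty}\leq C2^{i(\sigma-r)}\|g\|_{B^r}$ for $r\leq\sigma$.

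(2) Write
\[
a\pd_tu=\pd_t\sum_jS_{j+2}a\,\Delta_ju+\sum_{i\geq3}\Delta_ia\,\pd_tS_{i-3}u.
\]
As $r+2>0$, the first sum has norm at most $C\|a\|_{L_\infty}\|u\|_{\CB^{r+2}}$ in $\CB^{r+2}$. The terms of the second sum have spectra in dyadic annuli. Its $\CB^r$ norm is therefore at most $C\sum_i2^{ir}\|\Delta_ia\|_{L_q}\|\pd_tS_{i-3}u\|_{1,\infty}$. By Bernstein's inequality,
\[
\|\pd_tS_{i-3}u\|_{1,\infty}\leq C\min\bigl(2^{i(\sigma-r)}\|u\|_{\CB^{r+2}},\ 2^i\|u\|_{\CB_p^{1+N/p}},\ C_i\|u\|_{1,q}\bigr).
\]
All three estimates follow as in (1).

(3) Apply (B1) to Meyer's series $\Phi(S_0b)+\sum_{j\geq1}(\Phi(S_jb)-\Phi(S_{j-1}b))$, exactly as in \cite[Theorem 2.87]{BCD}. For the last assertion, apply (B1) to $\sum_j\int_0^t\Delta_jg\,d\tau$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $X$ be a bi-Lipschitz map of $\Omega$ onto itself with $X-\mathrm{id}\in B^{\sigma+1}$. Then $f\mapsto f\circ X^{\pm1}$ is bounded on $B^r$ for $0<r\leq\sigma+1$. For $r<1$ the bound depends only on the Lipschitz constants; in general it also depends on $\|X-\mathrm{id}\|_{B^{\sigma+1}}$. If $X_n-X\to0$ in $B^{\sigma+1}$ with uniform Lipschitz constants, then $f\circ X_n^{-1}\to f\circ X^{-1}$ in $B^r$ for $f\in B^r$ and $r=\sigma,\sigma+1$.
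\end{lem}
\begin{proof}
For $r<1$, interpolate between $L_q$ and $W^1_q$. We have
\[
\nabla(f\circ X)=(\nabla f\circ X)\nabla X,\qquad\nabla(f\circ X^{-1})=(\nabla f\,(\nabla X)^{-1})\circ X^{-1}.
\]
By Lemma \ref{lem:prod}, boundedness on $B^r$ with $0<r\leq\sigma$ implies boundedness on $B^{r+1}$. Induction and interpolation cover all $r<\sigma+1$, and one more step gives $r=\sigma+1$.

For $f\in C_0^\infty(\overline\Omega)$, the sequence $f\circ X_n^{-1}$ converges in $L_q$ and is bounded in $B^{\sigma+1}$, so it converges in $B^\sigma$. Density settles the case $r=\sigma$, and the chain rule settles $r=\sigma+1$.
\end{proof}

\section{$L_1$ maximal regularity}

Let $\omega=\exp(-\delta(1+|x|^2)^{1/2})$ and $2\leq p<\infty$. On $H^1_0(\Omega)$ we have $\|\dv z\|_{L_2}\leq\|\nabla z\|_{L_2}$. Hence, for small $\delta>0$ and $z\in W^1_p$ with zero trace,
\begin{equation}\label{coer}
\langle\CL z,\omega^2z\rangle\leq-\min(\alpha,\alpha+\beta)\|\nabla(\omega z)\|_{L_2}^2+C\delta\|\omega z\|_{H^1}^2\leq C\delta\|\omega z\|_{L_2}^2.
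\end{equation}

\begin{lem}\label{lem:uniq}
Let $\rho_0\in L_\infty$, $\inf\rho_0>0$ and $2\leq p<\infty$. If $u\in L_1((-\infty,T),W^1_p)$ has zero trace and $\rho_0(\pd_t+1)u=\CL u$, then $u=0$.
\end{lem}
\begin{proof}
After mollifying in $t$, we may assume that $u$ and $\pd_tu$ are bounded and continuous with values in $W^1_p$. For small $\delta$, \eqref{coer} shows that $y=\int\rho_0\omega^2|u|^2dx$ satisfies $y'\leq-y$. Since $y$ is bounded as $t\to-\infty$, it vanishes.
\end{proof}

If $u$ vanishes for $t<0$, applying the lemma to $e^{-t}u$ gives uniqueness for $\rho_0\pd_t-\CL$.

\begin{lem}\label{lem:const}
Let $r>-1$ and $r\geq N/q-2$, and let $\eta>0$ be a constant. Then $\eta\pd_t-\CL:\CB^{r+2}_{T,D}\to\CB^r_T$ is an isomorphism. Its inverse is bounded uniformly for $T\leq1$ and for $\eta$ in compact subsets of $(0,\infty)$. Also, $1-\CL:B^{r+2}_D\to B^r$ is an isomorphism.
\end{lem}
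\begin{proof}
We first solve $(\eta(\pd_t+1)-\CL)u=f\in\CB^r$ on $\Omega\times\BR$. Extend $f$ to $\BR^N\times\BR$ and put $\lambda=\eta(1+i\tau)$. The multiplier $(\lambda+\alpha|\xi|^2+\beta\xi\xi^\top)^{-1}$, localized to the $j$-th block, has a kernel with $L_1$ norm $O(4^{-j})$. This gives a whole space solution $u^1\in\CB^{r+2}$. By Bernstein's inequality in $x_N$ and (B1), its trace $h$ belongs to $\CB^{r+2-1/q}(\BR^{N-1}\times\BR)$.

For $\operatorname{Re}\lambda\geq0$ and $(\lambda,\xi')\neq0$, consider the ordinary differential system
\[
\lambda z-\CL(i\xi',\pd_N)z=0\qquad(x_N>0).
\]
Its characteristic polynomial is $(\lambda+\alpha|\xi|^2)^{N-1}(\lambda+(\alpha+\beta)|\xi|^2)$. This polynomial is even in $\xi_N$ and has no real zero, so the decaying solutions form a space of dimension $N$. A decaying solution with $z(0)=0$ vanishes, by the real part of the energy identity. Thus the decaying solution with $z(0)=\hat h$ is unique, and we denote it by $\mathcal K(\lambda,\xi',x_N)\hat h$.

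The matrix $\mathcal K$ is smooth and satisfies $\mathcal K(\mu^2\lambda,\mu\xi',x_N/\mu)=\mathcal K(\lambda,\xi',x_N)$ for $\mu>0$. On compact sets of $(\lambda,\xi')$, all its derivatives are $O(e^{-cx_N})$. Let $u_j^2$ be the result of applying this multiplier to $\Delta_jh$. By scaling, $\pd_t^k\pd_x^\gamma u_j^2$ is the convolution in $(x',t)$ of $\Delta_jh$ with a kernel bounded by
\[
C2^{j(2k+|\gamma|)}e^{-c2^jx_N}\Phi_j(x',t),\qquad\|\Phi_j\|_{L_1}\leq1.
\]
Therefore
\begin{equation}\label{pois}
\|\pd_t^k\pd_x^\gamma u_j^2\|_{1,q}\leq C2^{j(2k+|\gamma|-1/q)}\|\Delta_jh\|_{1,q}.
\end{equation}
By (B1), $u=u^1-\sum_ju_j^2\in\CB_D^{r+2}$ is a solution, and $\|u\|_{\CB^{r+2}}\leq C\|f\|_{\CB^r}$.

Our assumptions on $r$ give $B^{r+2}\subset W^1_{\max(q,2)}$. By Lemma \ref{lem:uniq}, the solution is unique, and it vanishes for $t<t_0$ if $f$ does. Conjugating by $e^t$ and cutting off by $\chi(t)$ proves the first assertion. Omitting the variable $t$ from the argument proves the second.
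\end{proof}

\noindent{\bf A proof of Theorem \ref{thm:lin}.}
Let $[\rho_1,\rho_2]\subset(0,\infty)$ contain $\rho_*$ and the range of $\rho_0$, and let $\delta>0$ be small. Choose $\tilde\rho\in C_b^\infty$ with values in $[\rho_1,\rho_2]$ and $|\tilde\rho-\rho_0|\leq\delta$. Let $\{\psi_i\}$ be a finite smooth partition of unity on $[\rho_1,\rho_2]$, with $\psi_i$ supported within distance $\delta$ of a point $\eta_i$ of this interval. Set
\[
\phi_i=\psi_i(\tilde\rho),\qquad a_i=\theta(\rho_0-\eta_i),
\]
where $\theta$ is smooth, $|\theta|\leq3\delta$, and $\theta(y)=y$ for $|y|\leq2\delta$. Each $a_i$ is a constant plus an element of $B^\sigma$, and $a_i=\rho_0-\eta_i$ on the support of $\phi_i$.

If $u\in\CB^{r+2}_{T,D}$ and $f=(\rho_0\pd_t-\CL)u$, then
\[
(\eta_i\pd_t-\CL)(\phi_iu)=\phi_if-a_i\pd_t(\phi_iu)-[\CL,\phi_i]u.
\]
We apply Lemma \ref{lem:const} and \eqref{p4}. Their leading constants depend on $\rho_0$ only through $\rho_1$ and $\rho_2$. We can therefore fix $\delta$ so small that the term $C\delta\|\phi_iu\|_{\CB^{r+2}_T}$ is absorbed. Summing over $i$ gives
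\[
\|u\|_{\CB^{r+2}_T}\leq C\|f\|_{\CB^r_T}+C\|E_Tu\|_{\CB^{r+1}}+C\|E_Tu\|_{1,q}.
\]
Since $\|w\|_{\CB^{r+1}}\leq\ep\|w\|_{\CB^{r+2}}+C_\ep\|w\|_{1,q}$, \eqref{ET} allows us to absorb the last two terms for small $T$.

By \eqref{p3}, the resulting a priori estimate is stable under small $B^\sigma$ perturbations of $\rho_0$. By compactness, it holds uniformly along the segment from $\rho_*$ to $\rho_0$. Lemma \ref{lem:const} and the method of continuity complete the proof. \qed

\section{A proof of Theorem \ref{thm:lag}}

For $u\in\CB^{s+2}$ put
\begin{gather*}
\BF(u)=\CM(G_u)\nabla u+\chi(t)\CP(a_0,G_u),\qquad\BT(u)=\BS(\nabla u)+\BF(u),\\
\CN(u)=\rho_0\pd_tu-\dv\BT(u).
\end{gather*}
This agrees with \eqref{stress} for $|t|\leq1$, and in this section $T\leq1$. Note that $B^\sigma\subset\CA^\sigma$ and $\chi\CA^\sigma\subset\CB^\sigma$. By Lemma \ref{lem:prod} and Taylor's formula, the maps $(a_0,u)\mapsto\BF(u)\in\CB^\sigma$ and $(a_0,u)\mapsto\CN(u)\in\CB^s$ are smooth on $B^\sigma\times\CB^{s+2}$. Their derivatives are bounded on bounded sets.

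\subsection{Compatibility conditions}

\begin{lem}\label{lem:taylor}
Let $2k+1<s$. If $u,u'\in\CB^{s+2}$ have the same time derivatives of order at most $k$ at $t=0$, then so do $\BF(u)$ and $\BF(u')$.
\end{lem}
\begin{proof}
By (B3), $\nabla(u-u')$ and $\BF(u)-\BF(u')$ belong to $C^k(\BR,L_q)$, and the first of them is $o(|t|^k)$. Pointwise,
\[
|\BF(u)-\BF(u')|\leq C|\nabla(u-u')|+C(1+|\nabla u|)|G_u-G_{u'}|.
\]
Since $\nabla u\in L_1(\BR,L_\infty)$, we get $\int_0^\tau\|\BF(u)-\BF(u')\|_{L_q}dt=o(\tau^{k+1})$. Hence the Taylor polynomial of degree $k$ vanishes.
\end{proof}

For $s>0$ we define $u_0=m_0/\rho_0\in B^s$ and, as long as $2k+2<s$,
\begin{equation}\label{uk}
u_{k+1}=\rho_0^{-1}\dv\pd_t^k\BT(u)|_{t=0}\in B^{s-2k-2}.
\end{equation}
Here $u$ is any element of $\CB^{s+2}$ with $\pd_t^lu(0)=u_l$ for $l\leq k$. By Lemma \ref{lem:taylor}, the choice does not matter. Taking $u=\sum_{l\leq k}\CE_l'u_l$ shows that $u_{k+1}$ is a locally Lipschitz function of $(a_0,m_0)$.

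\subsection{Approximate solutions}
Problem \eqref{lag} says that $u$ has zero trace and that the distribution
\[
\CR(u)=\rho_0\pd_t(Hu)-\delta_0\otimes m_0-H\dv\BT(u)
\]
vanishes for $t<T$. We call $\bar u\in\CB_D^{s+2}$ an \emph{approximate solution} if $\CR(\bar u)\in\CB^s_T$ for some $T>0$. This then holds for all $T$, since $\CR(\bar u)=\CN(\bar u)$ for $t>0$. For $z\in\CB^{s+2}_{T,D}$,
\begin{equation}\label{res}
\CR(\bar u+z)=\CR(\bar u)+(\rho_0\pd_t-\CL)z-\dv(\BF(\bar u+z)-\BF(\bar u)).
\end{equation}

\begin{lem}\label{lem:app}
Compatible data admit an approximate solution $\bar u$. For some $T_0>0$, both $\bar u\in\CB^{s+2}$ and $\CR(\bar u)\in\CB^s_{T_0}$ are Lipschitz functions of the data in a neighbourhood of the given data.
\end{lem}
\begin{proof}
\emph{Case $s<0$.} Take $\bar u=0$ and use (B2).

\emph{Case $s>0$, $s\notin2\BN$.} Take $\bar u=\sum_{2k<s}\CE_ku_k$. Then $\CR(\bar u)=H\CN(\bar u)$. By \eqref{uk}, $\pd_t^k\CN(\bar u)(0)=0$ for $2k+2<s$, so Lemma \ref{lem:zero} applies.

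In the two remaining cases we fix $0<\epsilon<1/q$. We take $T_0$ from Theorem \ref{thm:lin} for the two indices $r=s\pm\epsilon$, and write $Q=\Omega\times(0,T_0)$.

\emph{Case $s=0$.} Consider the problem
\[
(\rho_0\pd_t-\CL)y=0,\qquad y|_{\pd\Omega}=0,\qquad\rho_0y|_{t=0}=m_0.
\]
The solution map $m_0\mapsto y$ is bounded from $B^r$ to $\CB^{r+2}(Q)$ for $r=\pm\epsilon$. For $r=-\epsilon$, apply Theorem \ref{thm:lin} to $\delta_0\otimes m_0$. For $r=\epsilon$, subtract $\CE_0(m_0/\rho_0)$ and use Lemma \ref{lem:zero} and Theorem \ref{thm:lin}. The two maps agree by Lemma \ref{lem:uniq}, so interpolation gives $y\in\CB^2(Q)$. Let $\bar u$ be its extension by reflection. For $t<T_0$ we have $\CR(\bar u)=-\dv(H\BF(\bar u))$, and $H\BF(\bar u)\in\CB^1$ by Lemma \ref{lem:zero}.

\emph{Case $s=2n$, $n\geq1$.} Put $\bar u^0=\sum_{k<n}\CE_ku_k$ and
\[
Y^r=\{f\in\CB^r\mid\pd_t^kf(0)=0\text{ for }0\leq k\leq n-2\}.
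\]
By \eqref{uk}, $\CN(\bar u^0)\in Y^s$. The map $f\mapsto f-\sum_{k\leq n-2}\CE_k'\pd_t^kf(0)$ is a projection onto $Y^r$ for all $|r-s|\leq\epsilon$. Hence $Y^s=(Y^{s-\epsilon},Y^{s+\epsilon})_{1/2,1}$.

Consider $(\rho_0\pd_t-\CL)y=f$ in $Q$, with zero initial and boundary values. The map $f\mapsto y$ is bounded from $Y^r$ to $\CB^{r+2}(Q)$ for $r=s\pm\epsilon$. For $r=s-\epsilon$, this follows from Lemma \ref{lem:zero} and Theorem \ref{thm:lin}. For $r=s+\epsilon$, note that $g=\rho_0^{-1}\pd_t^{n-1}f(0)$ belongs to $B^\epsilon=B^\epsilon_D$. The time derivatives of $f-(\rho_0\pd_t-\CL)\CE_ng$ of order less than $n$ vanish at $t=0$, so the same two results apply to it. By interpolation, the map is bounded for $r=s$. Also $\pd_t^ky(0)=0$ for $k<n$, because $Hy\in\CB_{T_0}^{s+2-\epsilon}$.

Take $f=-\CN(\bar u^0)$, extend $y$ by reflection, and set $\bar u=\bar u^0+y$. For $t<T_0$,
\[
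\CR(\bar u)=-\dv\bigl(H(\BF(\bar u)-\BF(\bar u^0))\bigr).
\]
By Lemma \ref{lem:taylor}, the time derivatives of $\BF(\bar u)-\BF(\bar u^0)$ of order less than $n$ vanish at $t=0$. Lemma \ref{lem:zero} with the odd index $r=s+1$ gives $\CR(\bar u)\in\CB^s_{T_0}$.

All maps used are linear or smooth in the data. The solution operators are Lipschitz functions of $\rho_0$ at $r=s\pm\epsilon$ by \eqref{p3}, and hence at $r=s$ by interpolation. This proves the last assertion.
\end{proof}

\subsection{Existence}
Replace $\bar u$ by $\chi(t/\tau)\bar u$. This does not change $\CR(\bar u)$ for $t<\tau$, and it makes $\|\nabla\bar u\|_{1,\infty}$ as small as we wish. By \eqref{res}, we have to find a fixed point in $\CB^{s+2}_{T,D}$ of
\[
\Psi(z)=(\rho_0\pd_t-\CL)^{-1}\bigl[-\CR(\bar u)+\dv(\BF(\bar u+z)-\BF(\bar u))\bigr].
\]
The derivative of $\BF$ has the form
\[
\BF'(\bar u)z=\CM(G_{\bar u})\nabla z+gG_z,
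\]
with a fixed coefficient $g\in\CB^\sigma+C_b^\infty$. By \eqref{p2} and \eqref{ET},
\[
\|\CM(G_{\bar u})\nabla z\|_{\CB^\sigma_T}\leq(C\|\nabla\bar u\|_{1,\infty}+\delta+C_\delta T^{1/2})\|z\|_{\CB^{s+2}_T}.
\]
Write $g=g_1+g_2$ with $g_1\in C_b^\infty$ and $\|g_2\|_{\CB^\sigma}\leq\delta$. By \eqref{int} and Lemma \ref{lem:prod},
\[
\|gG_z\|_{\CB^\sigma_T}\leq(C_\delta T+C\delta)\|z\|_{\CB^{s+2}_T}.
\]
Choosing first $\tau$ and then $\delta$, we obtain $\|\Psi'(0)\|\leq1/4$ for all small $T$.

The second derivatives of $\BF$ are locally bounded. Hence there is a small $\varrho>0$, independent of $T$, such that $\|\Psi'(z)\|\leq1/2$ for $\|z\|_{\CB^{s+2}_T}\leq\varrho$ and for all data near the given ones. By \eqref{shrink} we can fix $T$ so that $\|\Psi(0)\|\leq\varrho/4$ for the given data. Then $\|\Psi(0)\|\leq\varrho/2$ for nearby data.

The contraction principle gives a fixed point $z$ which is a Lipschitz function of the data. The solution $u=\bar u+z$ belongs to $\CB^{s+2}(\Omega\times(0,T))$, and it satisfies \eqref{small} if $\tau$ and $\varrho$ are small. In view of (B2) and (B3), this proves assertion (1).

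\subsection{Uniqueness}
By embedding, we may assume that $q>N$ and $s=-1+N/q<0$. Let $\|\cdot\|_T$ be the norm of $L_1((0,T),B^{s+2})$. Since $B^\sigma$ is an algebra, for $\|u\|_T,\|u'\|_T\leq1$ we have
\begin{equation}\label{lip}
\|\BF(u)-\BF(u')\|_{L_1((0,T),B^\sigma)}\leq C(T+\|u\|_T+\|u'\|_T)\|u-u'\|_T.
\end{equation}
If $u$ and $u'$ are solutions with the same data, then
\[
(\rho_0\pd_t-\CL)(H(u-u'))=H\dv(\BF(u)-\BF(u')).
\]
By (B2), Theorem \ref{thm:lin} and Lemma \ref{lem:uniq}, $\|u-u'\|_T$ is bounded by a constant times the right side of \eqref{lip}. So $u=u'$ for small $T$, which proves assertion (2).

\subsection{Necessity of the compatibility conditions}
Let $s>0$, and let $u\in L_1((0,T),B^{s+2})$ be a solution. Then $u\in W^1_1((0,T),L_q)$. Extend $u$ to $t\in\BR$ by reflection and a cut-off. We have $u\in\CB^{3/2}$ and $\BT(u)\in L_1(\BR,B^\sigma)$. We first show that $u\in\CB^{s+2}$.

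Suppose that $u\in\CB^{r+1}$ for some $r\in[1/2,\sigma]$. The constants below may depend on $u$ through the norms already known to be finite, but they are uniform in $r$. By \eqref{p1} and Lemma \ref{lem:prod}(3),
\[
\|\BT(u)\|_{\CB^r}\leq C(1+\|u\|_{\CB^{r+1}}).
\]
Put $\theta=r-r/\sigma>0$. Let $\Delta_i^x$ be the dyadic blocks in $x$, and let $\Delta_j^t$ be those in $t$, at frequency $4^j$. For any $F$ and $n\in\BN$,
\[
\|\Delta_j^t\nabla F\|_{1,q}\leq C2^{jr/\sigma-n}\|\Delta_j^tF\|_{1,q}+C\sum_{i>jr/\sigma-n}2^i\|\Delta_i^xF\|_{1,q}.
\]
Multiply by $2^{j\theta}$ and sum over $j$. Since $\theta\sigma/r=\sigma-1$, we obtain
\[
\|\nabla F\|_{B^{\theta/2}_{1,1}(\BR,L_q)}\leq C2^{-n}\|F\|_{\CB^r}+C_n\|F\|_{L_1(\BR,B^\sigma)}.
\]
Take $F=\BT(u)$ and $n$ large, and use $\pd_tu=\rho_0^{-1}\dv\BT(u)$ on $(0,T)$. Together with (B2), this gives
\[
\|u\|_{\CB^{r'+1}}\leq\tfrac12\|u\|_{\CB^{r+1}}+C,\qquad r'=r+1-r/\sigma.
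\]
We have $\sigma-r'=(\sigma-r)(1-1/\sigma)$. Iterating from $r=1/2$, we get indices increasing to $\sigma$ with bounded norms. By monotone convergence, $u\in\CB^{\sigma+1}=\CB^{s+2}$.

The equation and \eqref{uk} now give $\pd_t^ku(0)=u_k$ for $2k<s$. If $s-2k>1/q$, then $u_k$ has zero trace by (B3). If $s-2k=1/q$, write $u_k=\sum_jg_j$ with $g_j=\pd_t^k\Delta_j^tu(0)$. Each $g_j$ has zero trace. Since $\nabla^lu\in\CB^{s+2-l}$, Bernstein's inequality in $t$ gives
\[
\|\nabla^lg_j\|_{L_q}\leq c_j2^{j(l-1/q)}\quad(l=0,1,2),\qquad\sum_jc_j<\infty.
\]
The odd extensions of the $g_j$ satisfy the same bounds on $\BR^N$. Their sum therefore belongs to $(L_q,W^2_q)_{1/(2q),1}=B^{1/q}_{q,1}(\BR^N)$. This proves \eqref{comp} and completes the proof of Theorem \ref{thm:lag}. \qed

\medskip
\noindent{\bf A proof of Theorem \ref{thm:1}.}
Let $u$ be given by Theorem \ref{thm:lag}(1), and set $(\rho,v)=(\rho_0/J_u,u)\circ X_u^{-1}$. By Lemma \ref{lem:comp}, $\rho-\rho_*\in C([0,T],B^\sigma)$ and $v\in L_1(B^{\sigma+1})\cap L_2(B^\sigma)$, and these functions depend continuously on the data.

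The weak forms of \eqref{ns} and \eqref{lag} correspond to each other under composition of test functions with $X_u^{\pm1}$. This is legitimate because $u\in L_2(L_\infty)$ and $\nabla u\in L_1(L_\infty)$. Equations \eqref{ns} then give the remaining properties in \eqref{class}, and the continuous dependence in those norms. For $\phi\in C_0^\infty(\Omega)$,
\[
\langle\rho v(t),\phi\circ X_u^{-1}\rangle=\langle\rho_0u(t),\phi\rangle,
\]
and $\phi\circ X_u^{-1}\to\phi$ in $C_0^1(\Omega)$ as $t\to0$. Since $s>-1$, the initial conditions for $\rho v$ and $\rho_0u$ are equivalent.

Conversely, let $(\rho,v)$ be a solution of class $(q,s)$. The flow $X$ of $v$ preserves $\Omega$. After extending $v$ to $\BR^N$, the function $f=X^{-1}-\mathrm{id}$ solves
\[
\pd_tf+v\cdot\nabla f=-v,\qquad f|_{t=0}=0.
\]
Since $\sigma+1\geq1+N/q$ and $v\in L_1(B^{\sigma+1})\cap L_2(L_\infty)$, the transport theorem \cite[Theorems 3.14 and 3.19]{BCD} gives $f\in C([0,T],B^{\sigma+1})$. By Lemma \ref{lem:comp}, $u=v\circ X$ belongs to $L_1(B^{s+2})$. For small times it satisfies \eqref{small} and \eqref{lag}.

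Theorem \ref{thm:lag} now gives the compatibility of the data and uniqueness near $t=0$. Since $(\rho,\rho v)$ is continuous in time, the argument can be restarted at any time. Hence uniqueness holds on $[0,T]$. \qed

\medskip
\noindent{\bf A proof of Theorem \ref{thm:2}.}
(1) We claim that
\begin{equation}\label{law}
\|av\|_{B^s}\leq C\|a\|_{B^{s+1}}\|v\|_{B^s}.
\end{equation}
For $s>0$ this is in Lemma \ref{lem:prod}. Let $s\leq0$, so that $q\geq N\geq2$. In Bony's decomposition, both paraproducts satisfy \eqref{law}, because $s+1\geq N/q$. If $s>-1/2$, the remainder belongs to $B^{2s+1}_{q/2,1}\subset B^s$. If $s=-1/2$ and $q>2N$, it belongs to $L_{q/2}\subset B^{-N/q}_{q,\infty}\subset B^s$. This proves the claim.

By \eqref{law}, $\rho_0$ and $1/\rho_0$ are multipliers of $B^s$, with locally Lipschitz dependence on $\rho_0$. Further, $\pd_t\rho=-\dv(\rho v)\in L_2(B^s)$, and
\[
\pd_tv=\rho^{-1}\bigl(\pd_t(\rho v)-v\,\pd_t\rho\bigr)\in L_1(B^s).
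\]
This formula is justified by mollification in time and \eqref{law}. Assertion (1) follows.

(2) Here $s\leq-1/2$. We first show that \eqref{law} fails on $C_0^\infty(\Omega)$. For $g,h\in C_0^\infty(\Omega)$, take $a=g\cos\lambda x_1$ and $v=h\cos(\lambda x_1)e_1$. As $\lambda\to\infty$,
\[
\|av\|_{B^s}\to\tfrac12\|gh\|_{B^s},\qquad\limsup\lambda^{-2s-1}\|a\|_{B^{s+1}}\|v\|_{B^s}\leq C\|g\|_{L_q}\|h\|_{L_q}.
\]
This contradicts \eqref{law} if $s<-1/2$. If $(q,s)=(2N,-1/2)$, then \eqref{law} and density would give $L_N\subset B^{-1/2}_{2N,1}\subset B^{-1}_{\infty,1}$. This embedding is false. Indeed, let $f$ be $|x-x_0|^{-1}|\log|x-x_0||^{-1}$, cut off near a point $x_0\in\Omega$. Then $f\in L_N$, whereas $\int_0^1t^{-1/2}(e^{t\Delta}f)(x_0)\,dt=\infty$.

By homogeneity, there are $a_n\to0$ in $B^{s+1}$ and $v_n\to0$ in $B^s$ with $\|a_nv_n\|_{B^s}=c$, for any prescribed $c>0$. The momenta $m_n=(\rho_*+a_n)v_n$ satisfy $\|m_n\|_{B^s}\to c$. We choose $c$ so small that Theorem \ref{thm:lag}, applied near $(\rho_*,0)$, gives uniformly bounded solutions $u^{(n)}$ on a common interval $[0,T]$.

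Suppose that $v^{(n)}\to0$ in $L_1((0,T'),B^{s+2})$ along a subsequence. By Lemma \ref{lem:comp}, the same is true of $u^{(n)}$. By \eqref{lag}, $(\rho_*+a_n)u^{(n)}\to0$ in $W^1_1((0,T'),B^s)$. Hence $m_n\to0$ in $B^s$, which is a contradiction. \qed

\section{A proof of Theorem \ref{thm:3}}

Dividing the equations by $\rho_*$, we may assume that $\rho_*=1$. Put
\[
\kappa=P'(1)>0,\qquad\nu=N/p\in(0,1),\qquad U=(\rho-1,\rho v).
\]
We show that over a long time interval the $\CH_p$ norm of a small solution is halved, up to an error controlled by the energy.

\subsection{Persistence of regularity}

\begin{lem}\label{lem:pers}
There are $T_1,\ep_1>0$ and $C$, depending on $p,q,s$, with the following properties. If $\|U(0)\|_{\CH_p}\leq\ep_1$, the solution of class $(p,\nu-1)$ exists on $[0,T_1]$, depends continuously on the data, and satisfies
\[
\sup_{[0,T_1]}\|U\|_{\CH_p}+\|v\|_{L_1((0,T_1),B^{\nu+1}_{p,1})}\leq C\|U(0)\|_{\CH_p}.
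\]
If in addition the data are of class $(q,s)$ and compatible, the solution is of class $(q,s)$ on $[0,T_1]$.
\end{lem}
\begin{proof}
Let $\mathcal X$ be the space $\CB^{\nu+1}_{T_1,D}$ with exponent $p$, and set
\[
\Theta(u)=u-(\pd_t-\CL)^{-1}\CR(u)=(\pd_t-\CL)^{-1}[\delta_0\otimes m_0-a_0\pd_tu+H\dv\BF(u)].
\]
Take $\varrho$ and $T_1$ small, and then $\ep_1$ small. By Lemma \ref{lem:const}, (B2), \eqref{p3} and \eqref{lip}, $\Theta$ is a contraction of the ball of radius $\varrho$ in $\mathcal X$. Its fixed point satisfies $\|u\|_{\mathcal X}\leq C\|U(0)\|_{\CH_p}$. Passing to Euler coordinates proves the first part.

For the second part, let $\bar u$ be an approximate solution for the exponents $(q,s)$. After a cut-off in time, $\|\nabla\bar u\|_{1,\infty}\leq\varrho$. By (B3) and Lemma \ref{lem:zero}, $H\bar u\in\mathcal X$. Subtract from $\bar u$ a time mollification of $H\bar u$, taken with a kernel supported in $t>0$. The subtracted function belongs to $\CB_D^{s+2}$ and vanishes for $t<0$. By \eqref{res}, we thus obtain a new approximate solution with
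\[
\|H\bar u\|_{\mathcal X}\leq\varrho,\qquad\|\nabla\bar u\|_{1,\infty}\leq2\varrho.
\]

The iterates $\Theta^n(H\bar u)=H\bar u+z_n$ converge to $u$ in $\mathcal X$, and $\|z_n\|_{\mathcal X}\leq2\varrho$. By \eqref{res}, $z_0=0$ and
\[
(\pd_t-\CL)z_{n+1}=-\CR(\bar u)-a_0\pd_tz_n+\dv(\BF(\bar u+z_n)-\BF(\bar u)).
\]
By induction, $z_n\in\CB^{s+2}_{T_1,D}$ with exponent $q$. We estimate $a_0\pd_tz_n$ by \eqref{p5}. We estimate the $\CM$ term by \eqref{p1}, using $\|\nabla(\bar u+E_{T_1}z_n)\|_{1,\infty}\leq C\varrho$. For the $\CP$ term, we cut off $a_0$ and $G_{\bar u}$ in time and write $G_{z_n}=1_{[0,T_1]}*_t\nabla E_{T_1}z_n$ for $t<T_1$. Then we apply Lemma \ref{lem:prod}(3) in $\CB^\sigma$. The result is
\[
\|z_{n+1}\|_{\CB^{s+2}_{T_1}}\leq C(a_0,m_0,\bar u)+C(\ep_1+\varrho+T_1)\|z_n\|_{\CB^{s+2}_{T_1}},
\]
where the second constant is independent of the data.

If the three parameters were chosen small enough, the sequence $(z_n)$ is bounded in $\CB^{s+2}_{T_1}$. By Fatou's lemma its limit belongs to this space. Hence the Eulerian solution is of class $(q,s)$.
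\end{proof}

By Theorem \ref{thm:1}, a solution of class $(q,s)$ on $[0,T_1]$ has compatible data at every time $t_0<T_1$. So Lemma \ref{lem:pers} can be iterated as long as $\|U\|_{\CH_p}\leq\ep_1$.

\subsection{Damping of the density}
From now on $B^r=B^r_{p,1}(\Omega)$, and we fix $\nu'\in(1/p,\nu)$. Let $R=(1-\CL)^{-1}$ be the operator from Lemma \ref{lem:const}. The operator $K=-\dv R\nabla$ is bounded on $B^r$ for every $r>0$. Put
\[
k_1=\frac1{\alpha+\beta},\qquad k_2=\frac1{2\alpha+\beta},\qquad\text{so that }0<k_2<k_1.
\]

\begin{lem}\label{lem:cos}
We have $\|(K-k_2)(K-k_1)c\|_{B^\nu}\leq C\|c\|_{B^{\nu'}}$. Consequently, with $C$ independent of $T$,
\begin{equation}\label{decay}
\|e^{-tK}c\|_{B^\nu}\leq Ce^{-k_2t}\|c\|_{B^\nu}+C_T\|c\|_{B^{\nu'}}\qquad(0\leq t\leq T).
\end{equation}
\end{lem}
\begin{proof}
By density we may assume that $c\in B^2$. Put $h=(K-k_1)c$. Taking the divergence of $(1-\CL)R\nabla c=\nabla c$ gives $\Delta h=k_1Kc$.

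Let $\Lambda=(1-\Delta_{x'})^{1/2}$, and set $h^0=e^{-x_N\Lambda}(h|_{x_N=0})$ and $h^1=h-h^0$. Then $h^1$ has zero trace and $(1-\Delta)h^1=h-k_1Kc$. By odd reflection, $\|h^1\|_{W^2_p}\leq C\|c\|_{B^{\nu'}}$. This bounds $(K-k_2)h^1$ as required.

To treat $h^0$, put $\Phi=-\Lambda^{-1}h^0$ and $w=k_2x_N\nabla\Phi$. Then $\pd_N\Phi=h^0$, $\Delta\Phi=\Phi$ and $w|_{\pd\Omega}=0$. The trace of $h$ is bounded in $B^{\nu'-1/p}_{p,1}(\BR^{N-1})$ by $C\|c\|_{B^{\nu'}}$. We estimate dyadic pieces as in \eqref{pois}, where a factor $x_N$ gains $2^{-j}$. This gives
\[
\|w\|_{B^{\nu'+1}}+\|x_N\Phi\|_{B^{\nu'+2}}\leq C\|c\|_{B^{\nu'}}.
\]
Direct calculation gives
\[
\dv w=k_2(h^0+x_N\Phi),\qquad\Delta w=2k_2\nabla h^0+w.
\]
Since $(2\alpha+\beta)k_2=1$, it follows that
\[
(1-\CL)w=-\nabla h^0+e,\qquad e=(1-\alpha)w-\beta k_2\nabla(x_N\Phi).
\]
Applying $\dv R$, we find $(K-k_2)h^0=k_2x_N\Phi-\dv Re$. This proves the first assertion.

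Finally, write $e^{-t\zeta}=\ell_t(\zeta)+g_t(\zeta)(\zeta-k_2)(\zeta-k_1)$. Here $\ell_t$ is affine with coefficients $O(e^{-k_2t})$, and $g_t$ is entire. Substituting $K$ for $\zeta$ gives \eqref{decay}.
\end{proof}

\begin{lem}\label{lem:half}
There are $T\geq2$, $\ep_2>0$ and $C_*$ with the following property. If $\ep=\|U(0)\|_{\CH_p}\leq\ep_2$, the solution exists on $[0,T]$ and satisfies $\|U\|_{\CH_p}\leq C_*\ep\leq\ep_1$ there. If moreover $E=\sup_{[0,T]}\|U\|_{L_2}$ is finite, then for some $t_1\in[T-1,T]$,
\[
\|U(t_1)\|_{\CH_p}\leq\ep/2+C_*E.
\]
\end{lem}
\begin{proof}
Let $T\geq2$ be arbitrary for the moment, and let $\ep$ be small in terms of $T$. Below, $C$ is independent of $T$. Iterating Lemma \ref{lem:pers}, we obtain a solution on $[0,T]$ with
\[
\sup_{[0,T]}\|U\|_{\CH_p}+\|v\|_{L_1(B^{\nu+1})}\leq C_T\ep.
\]
We use Lagrange coordinates based at $t=0$ on the whole interval. We have $\pd_tG_u=(\nabla v\circ X_u)(I+G_u)$. Gronwall's inequality in the algebra $B^\nu$ gives
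\[
\|G_u\|_{L_\infty(B^\nu)}+\|u\|_{L_1(B^{\nu+1})}\leq C_T\ep.
\]
In particular, \eqref{small} holds.

Put $b=\rho_0/J_u-1$ and $\mu=\rho_0u$. By \eqref{lag} and the first line of \eqref{stress},
\[
\pd_tb+\dv u=f,\qquad\pd_t\mu-\CL u+\kappa\nabla b=\dv F,
\]
where $\|(f,F)\|_{L_1(B^\nu)}\leq C_T\ep^2$. Apply $\dv R$ to the second equation and use $R\CL u=Ru-u$. We find that $c=b-\dv R\mu$ satisfies
\[
\pd_tc+\kappa Kc=f-\dv R\dv F-\dv Ru-\kappa K\dv R\mu.
\]
The last two terms are bounded in $B^\nu$ by $C\|u\|_{L_p}$. By Duhamel's formula and \eqref{decay}, for $t\leq T$,
\[
\|c(t)\|_{B^\nu}\leq Ce^{-\kappa k_2t}\ep+C_T\bigl(\ep^2+\|a_0\|_{B^{\nu'}}+\|m_0\|_{B^{\nu'-1}}+\|u\|_{L_1(L_p)}\bigr).
\]

Since $L_2\subset B^{-N}$ and $\nu'<\nu$, interpolation gives
\[
\|a_0\|_{B^{\nu'}}+\|m_0\|_{B^{\nu'-1}}\leq\delta\ep+C_\delta E\qquad(\delta>0).
\]
Likewise, $\|u(t)\|_{L_p}\leq\delta\|u(t)\|_{L_\infty}+C_\delta E$.

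Choose $t_1\in[T-1,T]$ with $\|u(t_1)\|_{L_\infty}\leq C_T\ep$. By Lemma \ref{lem:comp} with $r=\nu<1$, and by $L_p\subset B^{\nu-1}$,
\[
\|U(t_1)\|_{\CH_p}\leq C\|b(t_1)\|_{B^\nu}+C\|u(t_1)\|_{L_p}\leq C\|c(t_1)\|_{B^\nu}+C\|u(t_1)\|_{L_p}.
\]
Altogether,
\[
\|U(t_1)\|_{\CH_p}\leq\bigl(Ce^{-\kappa k_2(T-1)}+C_T\delta+C_T\ep\bigr)\ep+C_{T,\delta}E.
\]
We fix $T$ large, then $\delta$ small, and then $\ep_2$ small.
\end{proof}

\subsection{Conclusion}
We take $\ep_1$ and $T_1$ so that Lemma \ref{lem:pers} applies both to the pair $(q,s)$ and to the pair $(p,1/(2p))$. We also take $\ep_1$ so small that $\|U\|_{\CH_p}\leq\ep_1$ keeps $\rho$ in a compact interval around $1$ on which $P'>0$.

First let $a_0,m_0\in C_0^\infty(\overline\Omega)$. These data are compatible for $(p,1/(2p))$. As long as $\|U\|_{\CH_p}\leq\ep_1$, Lemma \ref{lem:pers} and Theorem \ref{thm:2}(1) give, on bounded time intervals,
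\[
\rho-1\in C(W^1_p),\qquad\pd_t\rho\in L_2(L_p),\qquad v\in W^1_1(L_p)\cap L_1(W^2_p)\cap L_2(L_\infty).
\]
This regularity justifies the local energy identity
\begin{gather*}
\pd_te+\dv\bigl((e+P(\rho)-P(1))v\bigr)=v\cdot\CL v,\\
e=\frac12\rho|v|^2+\rho\int_1^\rho\frac{P(y)-P(1)}{y^2}\,dy\simeq|U|^2.
\end{gather*}
Multiply it by $\omega^2$ and use \eqref{coer} to get
\[
\frac d{dt}\int_\Omega\omega^2e\,dx\leq C\delta(1+\|v\|_{L_\infty})\int_\Omega\omega^2e\,dx.
\]
Applying Gronwall's inequality and letting $\delta\to0$, we obtain
\begin{equation}\label{energy}
\|U(t)\|_{L_2}\leq C\|U(0)\|_{L_2},
\end{equation}
with $C$ independent of $t$.

We now apply Lemma \ref{lem:half} repeatedly. This yields times $0=t_0<t_1<\cdots$ with $t_{k+1}-t_k\geq1$ and
\[
\|U(t_{k+1})\|_{\CH_p}\leq\tfrac12\|U(t_k)\|_{\CH_p}+C\|U(0)\|_{L_2}.
\]
If $\ep_0$ is small, all these norms stay below $\ep_2$. Hence the solution is global, and
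\begin{equation}\label{final}
\sup_{t\geq0}\|U(t)\|_{\CH_p\cap L_2}\leq C\|U(0)\|_{\CH_p\cap L_2}\leq\ep_1/2.
\end{equation}

General data are limits in $\CH_p\cap L_2$ of data in $C_0^\infty(\overline\Omega)$, by one-sided mollification and truncation. We use the continuous dependence in Lemma \ref{lem:pers} on successive intervals of length $T_1$. It shows that the limit solution of class $(p,\nu-1)$ is global. It satisfies \eqref{final} by weak lower semicontinuity. If the data are of class $(q,s)$ and compatible, iterating Lemma \ref{lem:pers} shows that the solution is of class $(q,s)$ on every bounded interval. Uniqueness was proved in Theorem \ref{thm:1}. This completes the proof of Theorem \ref{thm:3}. \qed

\end{document}
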